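\documentclass{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{df}{Definition}

\title{An elementary proof of the argument shift theorem in $U\mathfrak{gl}_d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ikeda and Sharygin showed that the iterated quasi-derivations of central elements of $U\mathfrak{gl}_d$ in a fixed direction commute. We give a short proof of their theorem whose only outside ingredient is the Poincar\'e--Birkhoff--Witt theorem. It does not use quantum Mishchenko--Fomenko algebras, their description as centralisers, or generators of the center.
\end{abstract}

\section{Introduction}
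The symmetric algebra $S\mathfrak g$ of a Lie algebra $\mathfrak g$ carries the Lie--Poisson bracket. The \textit{argument shift method} of Manakov \cite{Man} and Mishchenko and Fomenko \cite{MiFo} produces functions in involution for this bracket: one repeatedly differentiates Poisson central elements in a fixed direction $\xi$. Vinberg \cite{Vin} asked for commutative subalgebras of $U\mathfrak g$ that lift the resulting subalgebras of $S\mathfrak g$. Such lifts were constructed by Nazarov and Olshanski \cite{NO}, Tarasov \cite{Tar} and Rybnikov \cite{Ryb}, among others.

For $\mathfrak g=\mathfrak{gl}_d$ over $\mathbb K=\mathbb R$ or $\mathbb C$, the differentiation itself can be lifted. Let $\hat\partial_\xi$ be the directional \textit{quasi-derivation} of Gurevich, Pyatov and Saponov \cite{GPS}, defined in section \ref{sec:quasi}. The following is the main theorem of Ikeda and Sharygin \cite{IS}.

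\begin{thm}\label{thm:main}
Let $f$ and $g$ be central elements of $U\mathfrak{gl}_d$. Then
\[
[\hat\partial_\xi^pf,\hat\partial_\xi^qg]=0
\]
for every $\xi\in\mathfrak{gl}_d$ and all integers $p,q\ge0$.
\end{thm}

The case $p=q=1$ is due to Ikeda \cite{Ike}, and the case of the symmetrised coefficients of the characteristic polynomial to Sharygin \cite{Sha}. The proof in \cite{IS} was later shortened by Ikeda, Molev and Sharygin \cite{IMS}. Both versions compute first quasi-derivations from explicit generators of the center. They then show by two successive inductions that $\hat\partial_\xi^pf$ commutes with certain quadratic elements. Commutativity is finally imported from Rybnikov's theorem \cite{Ryb2} on the centraliser of these elements, which in turn needs a solution of Vinberg's problem and Tarasov's maximality theorem \cite{Tar2}.

The proof below replaces all of this by one identity. Two consecutive quasi-derivations of a central element combine into a matrix that commutes with $\Omega-\xi$, where $\Omega$ is the transposed matrix of generators (proposition \ref{prop:lax}). The commutator of two such matrices then also commutes with $\Omega-\xi$. For a counterexample with $p+q$ maximal, this contradicts the Poincar\'e--Birkhoff--Witt (PBW) theorem.

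Some of the ingredients are borrowed. The matrix form of the Leibniz rule and the reduction to diagonal $\xi$ are as in \cite{IS}. A first-order instance of formula \eqref{eq:key} appears in \cite[Remark 2.4]{IMS}. Lemma \ref{lem:pbw} is the standard argument behind the Harish-Chandra homomorphism \cite[\S7.4]{Dix}. The recursion in $p$ and $q$ resembles the Lenard--Magri scheme \cite{Mag}. Related work on the Gaudin model is discussed in section \ref{sec:remarks}.

Section \ref{sec:prelim} fixes the notation and proves the elementary facts that we need. Section \ref{sec:proof} proves theorem \ref{thm:main}. Section \ref{sec:remarks} contains remarks on which the proof does not depend.

\section{Definitions and preliminary results}\label{sec:prelim}
\subsection{The universal enveloping algebra $U\mathfrak{gl}_d$}
Write $U=U\mathfrak{gl}_d$. For a numerical matrix $x\in\mathfrak{gl}_d$, let $e_x$ be its image in $U$, so that $[e_x,e_y]=e_{[x,y]}$. Let $E^i_j$ be the matrix unit in row $i$ and column $j$, and let $e^i_j$ be its image in $U$.

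We compute in $M_d(U)=U\otimes M_d(\mathbb K)$, identifying elements of $U$ with scalar matrices. They commute with numerical matrices. If $A\in M_d(U)$ and $x$ is numerical, then $\tr(xA)=\tr(Ax)$. Moreover, $A$ is determined by the traces $\tr(xA)$ for all such $x$. Put
\[
\Omega=\sum_{i,j=1}^de^i_jE^j_i,\qquad\text{so that}\qquad\tr(x\Omega)=e_x.
\]

By the PBW theorem, the ordered monomials in the $e^i_j$ form a basis of $U$. The \textit{symbol} of a nonzero element of $U$ is its part of highest degree in this basis, read as a polynomial in commuting variables $e^i_j$.

\begin{Lem}\label{lem:pbw}
Suppose that $u,v\in U$ commute with $e^1_1,\dots,e^d_d$ and that $[u,v]\ne0$. Then the symbol of $[u,v]$ involves a variable $e^i_j$ with $i<j$.
\end{Lem}
\begin{proof}
Call $e^i_j$ \textit{raising} if $i<j$. Order the generators so that those with $i>j$ come first, the diagonal ones next, and the raising ones last. The raising generators span a Lie subalgebra. By the PBW theorem, the left ideal $I$ that they generate is therefore spanned by the ordered monomials with a raising factor. So it suffices to prove that $[u,v]\in I$.

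For $h=\sum_kke^k_k$ we have $[h,e^i_j]=(i-j)e^i_j$. Thus the ordered monomials are eigenvectors of $\ad h$, and only those with eigenvalue $0$ occur in $u$ and $v$. Such a monomial either has a raising factor or has only diagonal factors. Hence $u\in u_0+I$ and $v\in v_0+I$, where $u_0,v_0$ are polynomials in the diagonal generators. Modulo $I$ we get $uv\equiv uv_0=v_0u\equiv v_0u_0$, and likewise $vu\equiv u_0v_0=v_0u_0$.
\end{proof}

\subsection{Quasi-derivations in $U\mathfrak{gl}_d$}\label{sec:quasi}
We follow the conventions of \cite{IS}.

\begin{df}
The quasi-derivations are the linear maps $\hat\partial^i_j:U\to U$ with $\hat\partial^i_j1=0$, $\hat\partial^i_je^k_\ell=\delta^k_j\delta^i_\ell$ and
\[
\hat\partial^i_j(uv)=(\hat\partial^i_ju)\,v+u\,(\hat\partial^i_jv)+\sum_{k=1}^d(\hat\partial^k_ju)(\hat\partial^i_kv).
\]
For $u\in U$ and $\xi\in\mathfrak{gl}_d$ we put $\hat Du=\sum_{i,j}(\hat\partial^j_iu)E^i_j$ and $\hat\partial_\xi u=\tr(\xi\hat Du)$.
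\end{df}

These conditions say exactly that $\Phi(u)=u+\hat Du$ is a unital algebra homomorphism
\begin{equation}\label{eq:phi}
\Phi:U\to M_d(U),\qquad\Phi(e_x)=e_x+x.
\end{equation}
Such a homomorphism exists and is unique, because $x\mapsto e_x+x$ preserves commutators. Formula \eqref{eq:phi} also shows that $\hat D$ and $\hat\partial_\xi$ do not depend on the choice of a basis in $\mathbb K^d$.

\begin{prop}\label{prop:basic}
For $u\in U$ and $x,\xi,\eta\in\mathfrak{gl}_d$ the following hold.
\begin{enumerate}
\item[(a)] If $u$ has degree $m$ and symbol $\bar u$, then the $(i,j)$ entry of $\hat Du$ has degree at most $m-1$, and its part of degree $m-1$ is $\partial\bar u/\partial e^i_j$.
\item[(b)] $\hat\partial_\xi\hat\partial_\eta=\hat\partial_\eta\hat\partial_\xi$.
\item[(c)] $[e_x,\hat\partial_\xi u]=\hat\partial_\xi[e_x,u]+\hat\partial_{[x,\xi]}u$.
\item[(d)] $[\Omega,\Phi(u)]=0$.
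\end{enumerate}
\end{prop}
\begin{proof}
(a) Expand $\Phi(e_{x_1}\cdots e_{x_m})=(e_{x_1}+x_1)\cdots(e_{x_m}+x_m)$. The terms with exactly one numerical factor give the stated derivative. Those with more have smaller degree.

(b) The homomorphism $(\Phi\otimes\mathrm{id})\Phi$ sends $e_x$ to $e_x+x\otimes1+1\otimes x$, so its values are symmetric in the two matrix factors. Multiplying by $\xi\otimes\eta$ and taking the trace, we find that $(\hat\partial_\xi+\tr\xi)(\hat\partial_\eta+\tr\eta)$ is symmetric in $\xi$ and $\eta$.

(c) From $\Phi([e_x,u])=[e_x+x,u+\hat Du]$ we get $\hat D[e_x,u]=[e_x,\hat Du]+[x,\hat Du]$. Multiply by $\xi$, take the trace, and use $\tr(\xi[x,\hat Du])=-\hat\partial_{[x,\xi]}u$.

(d) It is enough to take $u=e_x$. For every numerical $y$ we have
\[
\tr\bigl(y[\Omega,e_x+x]\bigr)=[e_y,e_x]+e_{[x,y]}=0.\qedhere
\]
\end{proof}

\section{Proof of theorem \ref{thm:main}}\label{sec:proof}
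For a central element $f$ put $f_p=\hat\partial_\xi^pf/p!$. This is a polynomial function of $\xi\in\mathfrak{gl}_d$ with values in a finite-dimensional subspace of $U$. By proposition \ref{prop:basic}(a), it is zero for $p>\deg f$. Since $\hat\partial_\xi$ is linear in $\xi$, part (b) gives
\begin{equation}\label{eq:derivative}
\frac{d}{dt}\Big|_{t=0}f_{p+1}(\xi+t\eta)=\hat\partial_\eta f_p=\tr(\eta\hat Df_p).
\end{equation}
Next, move $\ad e_x$ through the $p+1$ factors of $\hat\partial_\xi^{p+1}$, using parts (b) and (c). Since $[e_x,f]=0$, we obtain
\begin{equation}\label{eq:equivariance}
[e_x,f_{p+1}]=\hat\partial_{[x,\xi]}f_p.
\end{equation}

\begin{prop}\label{prop:lax}
For central $f$ and $p\ge0$, the matrix $\Phi(f_p)+f_{p+1}$ commutes with $\Omega-\xi$.
\end{prop}
\begin{proof}
The two sides of \eqref{eq:equivariance} are $\tr(x[\Omega,f_{p+1}])$ and $\tr(x[\xi,\hat Df_p])$. As $x$ is arbitrary and $\xi$ commutes with the elements of $U$,
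\begin{equation}\label{eq:key}
[\Omega,f_{p+1}]=[\xi,\Phi(f_p)].
\end{equation}
It remains to note that $[\xi,f_{p+1}]=0$, and that $[\Omega,\Phi(f_p)]=0$ by proposition \ref{prop:basic}(d).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Put $c_{p,q}=[f_p,g_q]$. Only finitely many of these polynomial functions of $\xi$ are nonzero. Suppose that some are, and choose a nonzero $c=c_{p,q}$ with $p+q$ maximal. Consider the matrices
\[
F=\Phi(f_p)+f_{p+1},\qquad G=\Phi(g_q)+g_{q+1}.
\]
Since $\Phi$ is a homomorphism,
\[
[F,G]=\Phi(c)+c_{p+1,q}+c_{p,q+1}+c_{p+1,q+1}+B,
\]
where $B=[\hat Df_p,g_{q+1}]+[f_{p+1},\hat Dg_q]$. By maximality, the three middle terms vanish for all $\xi$. So does $B$, because \eqref{eq:derivative} shows that $\tr(\eta B)$ is the derivative of the zero function $c_{p+1,q+1}$ in the direction $\eta$. Hence $\Phi(c)=[F,G]$, and this matrix commutes with $\Omega-\xi$ by proposition \ref{prop:lax}. It commutes with $\Omega$ by proposition \ref{prop:basic}(d). Therefore
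\begin{equation}\label{eq:diagonal}
[\xi,\hat Dc]=0\qquad\text{for all }\xi.
\end{equation}

The matrices with $d$ distinct eigenvalues in $\mathbb K$ form a nonempty open set, so the nonzero polynomial $c$ is nonzero at one of them. Fix such a $\xi$ and choose a basis of $\mathbb K^d$ in which it is diagonal. By \eqref{eq:diagonal}, the matrix $\hat Dc$ is diagonal too. By proposition \ref{prop:basic}(a), the symbol of $c$ then involves no variable $e^i_j$ with $i\ne j$. But $f_p$ and $g_q$ commute with every $e^i_i$: this follows from \eqref{eq:equivariance} for positive indices, and from centrality for index $0$. Since $c=[f_p,g_q]\ne0$, this contradicts lemma \ref{lem:pbw}.
\end{proof}

\section{Concluding remarks and observations}\label{sec:remarks}
Formula \eqref{eq:key} also gives a quick proof of the commutation relation that takes up section 3 of \cite{IS}. Let $\xi=\diag(\xi_1,\dots,\xi_d)$ have distinct entries, and put
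\[
\hat T_i=\sum_{j\ne i}\frac{e^j_ie^i_j}{\xi_i-\xi_j}=\sum_{j\ne i}\frac{\Omega_{ij}\Omega_{ji}}{\xi_i-\xi_j}.
\]
With $A=\Phi(f_p)$, formula \eqref{eq:key} reads $[\Omega_{ij},f_{p+1}]=(\xi_i-\xi_j)A_{ij}$. Hence
\[
[\hat T_i,f_{p+1}]=\sum_{j\ne i}\bigl(A_{ij}\Omega_{ji}-\Omega_{ij}A_{ji}\bigr)=[A,\Omega]_{ii}-[A_{ii},e^i_i]=0
\]
by parts (d) and (c) of proposition \ref{prop:basic}. For generic complex diagonal $\xi$, the quantum Mishchenko--Fomenko algebra is the centraliser of the elements $e^i_i$ and $\hat T_i$, by \cite{Ryb2}. For such $\xi$ we thus recover the fact that it contains all $\hat\partial_\xi^pf$.

Theorem \ref{thm:main} holds equally for the quasi-derivations of the second type, $\bar\partial^i_j=-\theta\hat\partial^j_i\theta$, where $\theta$ is the automorphism $e^i_j\mapsto-e^j_i$ of $U$; see \cite[Remark 2.5]{IMS}. Indeed, $\theta$ is an involution that preserves the center.

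The proof uses that $\xi$ ranges over all matrices, so that the derivatives \eqref{eq:derivative} recover the whole of $\hat Df_p$. This is lost for the orthogonal and symplectic Lie algebras, for which the direct analogue of the result of \cite{IS} fails \cite{IMS}.

Finally, put $\tilde f=\exp(\tr\xi)\sum_pf_p$. By \eqref{eq:derivative}, the matrix derivative of $\tilde f$ with respect to $\xi$ is $\Phi(\tilde f)$. Iterating and applying the counit $\varepsilon$ of $U$, we see that $\tilde f$ acts on $(\mathbb K^d)^{\otimes n}$ as the $n$-th matrix derivative of the invariant function $\varepsilon(\tilde f)$. Matrix derivatives of invariant functions are the higher Gaudin Hamiltonians of Alexandrov, Leurent, Tsuboi and Zabrodin \cite{ALTZ}; see also \cite{KMT}. Their commutativity is thus closely tied to theorem \ref{thm:main}. It is obtained in those papers by passing to a limit in Yangian transfer matrices, which play no part in the proof above.

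\end{document}
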